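\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Dense prime orbits in totally minimal systems]{Dense prime orbits in totally minimal systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Shao, Xu and Ye that a totally minimal system has a point with dense orbit along the primes. The proof combines a covering inequality with the spectral theorem and classical equidistribution results for primes. It needs neither the structure theory of minimal systems nor any result on prime tuples. We also reprove, without structure theory, their conditional theorem on point-distal systems.
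\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Throughout, a \emph{system} $(X,T)$ consists of a compact metric space $X$ and a homeomorphism $T$ of $X$. It is \emph{minimal} if all its orbits are dense, and \emph{totally minimal} if each power $T^k$, $k\ge 1$, is minimal. Write $\PP$ for the set of primes. Following \cite{HSXY}, we call the system \emph{$\PP$-transitive} if $\{T^px:p\in\PP\}$ is dense in $X$ for some $x\in X$, and \emph{$\PP$-minimal} if this holds for all $x\in X$.

Irrational rotations are $\PP$-minimal by the work of Vinogradov \cite{Vin}, and so are connected minimal nilsystems by the work of Green and Tao \cite{GT}. On the other hand, Pavlov \cite{Pav} constructed totally minimal systems that are not $\PP$-minimal. Vinogradov's theorem also yields $\PP$-transitivity for minimal systems that carry a totally ergodic measure, but total minimality does not guarantee such a measure. The same obstacle arises for polynomial times. There it was overcome by Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} in degree two and by Qiu \cite{Qiu} in all degrees. The problem for prime times, raised in \cite{GHSWY}, was recently solved by Huang, Shao, Xu and Ye \cite{HSXY}.

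The purpose of this paper is to give a simple proof of their main theorem, which is the first assertion below. The second assertion is a refinement that comes out of the same argument.

\begin{thma}\label{mainA}
If $(X,T)$ is totally minimal, then $\{T^px:p\in\PP\}$ is dense in $X$ for all $x$ in a dense $G_\delta$ subset of $X$. Moreover, for all nonempty open sets $U,V\subset X$, the set $\{p\in\PP: V\cap T^{-p}U\neq\emptyset\}$ has positive lower density relative to $\PP$.
\end{thma}

The proof in \cite{HSXY}, the only earlier one known to us, rests on the structure theorem for minimal systems \cite{EGS}, the quasi-disjointness theorem of Xu and Ye \cite{XY}, the saturation theorem of \cite{GHSWY}, and an extension by Bienvenu, Shao and Ter\"av\"ainen \cite{BST} of the Maynard--Tao theorem on prime tuples \cite{May}. None of these is used here. About the primes we need only their equidistribution in residue classes and the equidistribution of $(p\theta)_{p\in\PP}$ modulo one for irrational $\theta$. The density of the latter sequence is itself a special case of Theorem \ref{mainA}.

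We also give a direct proof of the second result of \cite{HSXY}, in the stronger form of their Corollary 3.7. As in that paper, it is conditional. The terminology is recalled in Section \ref{prelim}.

\begin{thma}\label{mainB}
Assume the Dickson--Hardy--Littlewood conjecture. Let $(X,T)$ be totally minimal and point-distal, and let $A\subset\Z$ be a nonempty finite admissible set. Then
\[\overline{\{T^nx: n\in\N,\ A+n\subset\PP\}}=X\quad\text{for every }x\in X.\]
In particular, taking $A=\{0\}$, the system is $\PP$-minimal.
\end{thma}

\subsection{Ideas of the proofs}
Our starting point is the conditional proof of $\PP$-transitivity in \cite[Section 3.1]{HSXY}. By covering $X$ with finitely many translates of $V$, that proof finds an admissible tuple every translate of which meets $\{n: V\cap T^{-n}U\neq\emptyset\}$. The Dickson--Hardy--Littlewood conjecture then moves the tuple into the primes.

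We keep the covering idea and make two changes. First, we do not ask the tuple to be an arithmetic progression. Its entries can then be chosen one at a time, directly from the definition of total minimality. Second, we measure the covering with an invariant measure $\mu$. For $c(n)=\mu(V\cap T^{-n}U)$ this gives a uniform bound
\[c(n+h_1)+\cdots+c(n+h_k)\ge\delta>0\quad\text{for all }n\in\Z,\]
which can be averaged over any residue class. For a suitable modulus $q$, the mean of $c$ over a reduced class modulo $q$ is close to its mean over the primes in that class. So it is enough to move the tuple into the integers \emph{coprime to $q$}, and the Chinese remainder theorem does this.

The comparison of the two means is a standard argument. It follows the spectral method of Furstenberg \cite[Chapter 3]{Fur} and of Kamae and Mend\`es France \cite{KMF}. The passage to a highly divisible modulus is often called the $W$-trick; see \cite{FHK} for its use in ergodic theory.

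Theorem \ref{mainB} is proved in \cite{HSXY} by induction along Veech's structure theorem \cite{Vee}. We instead construct one admissible set of finite sums along which a distal point has dense orbit, and use an idempotent to pass from that point to all others. This adapts the classical proof that distal points are IP$^*$-recurrent \cite[Theorem 9.11]{Fur}.

Section \ref{cond} proves Theorem \ref{mainB} and Section \ref{uncond} proves Theorem \ref{mainA}. The two sections are independent of each other.

\section{Preliminaries}\label{prelim}

We write $\N=\{1,2,\ldots\}$, $\T=\mathbb{R}/\Z$ and $e(\theta)=e^{2\pi i\theta}$. The letter $p$ always denotes a prime.

\subsection{Basic facts from dynamics}\label{basics}
Let $(X,T)$ be minimal. Every forward orbit is dense, because its limit points form a nonempty closed invariant set. By compactness, each nonempty open set $V$ therefore satisfies $X=\bigcup_{i=1}^kT^{-i}V$ for some $k\in\N$. The Krylov--Bogolyubov theorem provides a $T$-invariant Borel probability measure $\mu$, and the covering shows that any such $\mu$ is positive on nonempty open sets.

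The spectral theorem, applied to the unitary operator $f\mapsto f\circ T$ on $L^2(\mu)$, gives for any Borel sets $U,V\subset X$ a finite complex Borel measure $\sigma$ on $\T$ such that
\begin{equation}\label{spectral}
\mu(V\cap T^{-n}U)=\int_\T e(n\theta)\,d\sigma(\theta)\quad\text{for all }n\in\Z.
\end{equation}

Points $x,y$ are \emph{proximal} if the distance between $T^nx$ and $T^ny$ has infimum zero over $n\in\Z$. A point is \emph{distal} if it is proximal only to itself, and a system with at least one distal point is called \emph{point-distal}.

\subsection{Primes and admissible sets}
Let $\pi(N)$ be the number of primes $p\le N$, and let $\pi(N;q,a)$ count those with $p\equiv a\pmod q$. We use the prime number theorem in arithmetic progressions, for a fixed modulus:
\begin{equation}\label{PNT}
\lim_{N\to\infty}\frac{\pi(N;q,a)}{\pi(N)}=\frac1{\varphi(q)}\quad\text{if }\gcd(a,q)=1.
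\end{equation}
Here $\varphi$ is Euler's function. We also use Vinogradov's theorem \cite{Vin}:
\begin{equation}\label{Vino}
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}e(p\theta)=0\quad\text{if $\theta$ is irrational}.
\end{equation}
Both can be found in \cite{IK}.

A set or tuple of integers is \emph{admissible} if it misses at least one residue class modulo every prime. The \emph{Dickson--Hardy--Littlewood conjecture} asserts that for each finite admissible set $H$ there are infinitely many $t\in\N$ with $H+t\subset\PP$.

\section{Conditional results}\label{cond}

\subsection{Orbits along finite sums}
For a sequence $(h_j)_{j\ge1}$ in $\N$ and $m\in\N$, put
\[S_m=\Big\{\sum_{j\in J}h_j:\ J\subset\{m,m+1,\ldots\}\text{ finite and nonempty}\Big\}.\]

\begin{lem}\label{sums}
Let $(X,T)$ be totally minimal, let $x_0\in X$, and let $A$ be a nonempty finite admissible set. There is a sequence $(h_j)$ in $\N$ such that $A+S_1$ is admissible and $\{T^{h_j}x_0:j\ge m\}$ is dense in $X$ for every $m$.
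\end{lem}

\begin{proof}
Let $U_1,U_2,\ldots$ list a countable base of nonempty open sets, with each member repeated infinitely often. By total minimality we can choose a positive multiple $h_j$ of $(2^j|A|)!$ with $T^{h_j}x_0\in U_j$. This gives the density statement.

Given $p$, let $r$ be the number of $j\ge1$ with $2^j|A|<p$. Then $p\mid h_j$ for all $j>r$. If $r=0$, the sets $A+S_1$ and $A$ occupy the same classes modulo $p$. If $r\ge1$, the set $A+S_1$ occupies at most $2^r|A|<p$ classes. In either case it misses a class.
\end{proof}

\begin{lem}\label{distal}
Let $x_0$ be a distal point of a system $(X,T)$, and suppose that $\{T^{h_j}x_0:j\ge m\}$ is dense in $X$ for every $m$. Then $\{T^nx:n\in S_1\}$ is dense in $X$ for every $x\in X$.
\end{lem}

\begin{proof}
Give $X^X$ the product topology. It is compact and Hausdorff, and the composition maps $f\mapsto fg$ and $f\mapsto T^nf$ are continuous for all $g\in X^X$ and $n\in\Z$. Let $E_m$ be the closure of $\{T^n:n\in S_m\}$ and let $E=\bigcap_mE_m$.

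We recall why $E$ is a semigroup (compare \cite[Lemma 5.11]{HS}). Let $f,g\in E$ and $m\in\N$. For $n\in S_m$ we have $n+S_{m'}\subset S_m$ when $m'$ is large, so $T^ng\in T^nE_{m'}\subset E_m$. Letting $T^n$ tend to $f$ gives $fg\in E_m$.

Each set $E_mx_0$ is compact and dense, hence equals $X$. As the compact sets $E_m$ decrease, it follows that $Ex_0=X$. Given $x\in X$, write $x=fx_0$ with $f\in E$. By the Ellis--Numakura lemma \cite[Theorem 2.5]{HS}, every nonempty compact Hausdorff semigroup with continuous right multiplications contains an idempotent. Thus $Ef$ contains an idempotent $u=gf$, where $g\in E$.

Since $u(ux_0)=ux_0$ and $u$ is a pointwise limit of powers of $T$, the points $x_0$ and $ux_0$ are proximal. Hence $x_0=ux_0=gx$, and
\[X=Ex_0=Egx\subset Ex\subset\overline{\{T^nx:n\in S_1\}}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}
Apply Lemma \ref{sums} to $A$ and a distal point $x_0$. Let $U\subset X$ be nonempty and open. By Lemma \ref{distal} and compactness, $X=\bigcup_{n\in F}T^{-n}U$ for a finite set $F\subset S_1$. The set $A+F$ is admissible, so the conjecture gives $t\in\N$ with $A+F+t\subset\PP$. Now
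\[X=T^{-t}X=\bigcup_{n\in F+t}T^{-n}U.\]
Thus every point of $X$ visits $U$ at a time $n\in\N$ with $A+n\subset\PP$. \qed

\section{Unconditional results}\label{uncond}

The proof of Theorem \ref{mainA} uses two lemmas. The first is the only place where total minimality enters, and the second is the only place where Vinogradov's theorem does.

\subsection{A covering inequality}

\begin{lem}\label{cover}
Let $(X,T)$ be totally minimal, let $\mu$ be an invariant Borel probability measure, and let $U,V\subset X$ be nonempty and open. Put $c(n)=\mu(V\cap T^{-n}U)$. There are $\delta>0$ and an admissible tuple $(h_1,\ldots,h_k)$, possibly with repeated entries, such that
\begin{equation}\label{key}
\sum_{i=1}^kc(n+h_i)\ge\delta\quad\text{for all }n\in\Z.
\end{equation}
\end{lem}

\begin{proof}
Choose $k$ with $X=\bigcup_{i=1}^kT^{-i}V$ and fix $x\in X$. Since $T^{k!}$ is minimal, for each $i\in\{1,\ldots,k\}$ there is a multiple $h_i$ of $k!$ with $T^{h_i}(T^ix)\in U$. The tuple $(h_1,\ldots,h_k)$ occupies one class modulo each $p\le k$ and at most $k$ classes modulo each $p>k$, so it is admissible.

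The open set $O=\bigcap_{i=1}^kT^{-(h_i+i)}U$ contains $x$, so $\delta:=\mu(O)>0$. Let $n\in\Z$ and $y\in T^{-n}O$. There is an $i$ with $T^iy\in V$, and for this $i$ we have $T^{n+h_i}(T^iy)=T^{h_i+i}(T^ny)\in U$. Therefore
\[T^{-n}O\subset\bigcup_{i=1}^kT^{-i}\big(V\cap T^{-(n+h_i)}U\big).\]
Taking measures and using the invariance of $\mu$ gives \eqref{key}.
\end{proof}

\subsection{Means over residue classes}

\begin{lem}\label{compare}
Let $c(n)=\int_\T e(n\theta)\,d\sigma(\theta)$, where $\sigma$ is a finite complex Borel measure. For $q\in\N$ and $a\in\Z$ coprime to $q$, the limits
\[M(q,a)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nc(qn+a),\qquad
M_\PP(q,a)=\lim_{N\to\infty}\frac1{\pi(N;q,a)}\sum_{\substack{p\le N\\ p\equiv a\ (\mathrm{mod}\ q)}}c(p)\]
exist. For every $\epsilon>0$ there is $q\in\N$ such that $|M(q,a)-M_\PP(q,a)|<\epsilon$ for all $a$ coprime to $q$.
\end{lem}

\begin{proof}
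Consider first a single character $c(n)=e(n\theta)$. If $\theta$ is irrational, then $M(q,a)=0$ by summing a geometric series. Also
\[\sum_{\substack{p\le N\\ p\equiv a\ (\mathrm{mod}\ q)}}e(p\theta)=\frac1q\sum_{r=0}^{q-1}e\Big(-\frac{ra}q\Big)\sum_{p\le N}e\Big(p\Big(\theta+\frac rq\Big)\Big)=o(\pi(N))\]
by \eqref{Vino}, so $M_\PP(q,a)=0$ by \eqref{PNT}. If $\theta$ is rational, then $c$ is periodic and both limits exist; for the second, apply \eqref{PNT} to a common multiple of $q$ and the period. If moreover $q\theta=0$ in $\T$, both limits equal $e(a\theta)$. So the two limits always exist, have absolute value at most $1$, and agree unless $\theta$ belongs to
\[R_q=\{\theta\in\Q/\Z: q\theta\neq0\}.\]

For general $c$, integrate against $\sigma$. By dominated convergence both limits exist, and
\[|M(q,a)-M_\PP(q,a)|\le2|\sigma|(R_q).\]
The sets $R_{m!}$ decrease to the empty set, so $|\sigma|(R_{m!})\to0$ as $m\to\infty$. Take $q=m!$ with $m$ large.
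\end{proof}

\subsection{Proof of Theorem \ref{mainA}}
Fix an invariant Borel probability measure $\mu$ and nonempty open sets $U,V\subset X$. Take $c$, $\delta$ and $(h_1,\ldots,h_k)$ from Lemma \ref{cover}. By \eqref{spectral}, Lemma \ref{compare} applies to $c$. Let $q$ be the modulus it provides for $\epsilon=\delta/k$.

For each $p\mid q$, admissibility gives a class $r_p$ modulo $p$ that contains no $h_i$. By the Chinese remainder theorem there is an integer $a$ with $a\equiv-r_p\pmod p$ for all $p\mid q$. Then $a+h_1,\ldots,a+h_k$ are all coprime to $q$. Averaging \eqref{key} over $n\equiv a\pmod q$ gives
\[\sum_{i=1}^kM(q,a+h_i)\ge\delta.\]
Hence one of the numbers $b=a+h_i$ satisfies $M(q,b)\ge\delta/k$, and so $M_\PP(q,b)>0$ by the choice of $q$. Since $0\le c\le1$, and $c(p)=0$ whenever $V\cap T^{-p}U$ is empty, \eqref{PNT} gives
\[\liminf_{N\to\infty}\frac{|\{p\le N: V\cap T^{-p}U\neq\emptyset\}|}{\pi(N)}\ge\frac{M_\PP(q,b)}{\varphi(q)}>0.\]
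This is the second assertion of the theorem.

As $V$ was arbitrary, the open set $\bigcup_{p\in\PP}T^{-p}U$ is dense. Let $(U_j)$ be a countable base of nonempty open sets. By Baire's theorem, $\bigcap_j\bigcup_{p\in\PP}T^{-p}U_j$ is a dense $G_\delta$ set, and each of its points has dense orbit along the primes. \qed

\end{document}
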